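# An optimal stabilizer criterion for Cartan determinants of finite monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an Euler characteristic condition on the left stabilizers of a finite monoid $M$ under which the Cartan determinant in characteristic $p$ is an explicit power of $p$ times a divisor of the complex Cartan determinant. This unifies and extends Steinberg's theorems on regular monoids and on monoids with $p'$-stabilizers, answering a question of Eisele. We prove that the condition is optimal among stabilizer conditions, in a precise sense. Steinberg's revised conjectures turn out to be true for Fountain monoids and false in general, for every prime.

## 1. Introduction

All monoids are finite and $p$ is a prime. For a monoid $M$, let $e_1,\dots,e_r$ be idempotents representing the regular $\mathscr J$-classes, with maximal subgroups $G_1,\dots,G_r$. The *left stabilizer* of $m\in M$ is $\operatorname{Stab}_M(m)=\{a\in M:am=m\}$. A *corner* of $M$ is a monoid $eMe$ with $e$ idempotent. A *$p'$-monoid* is one whose subgroups all have order prime to $p$.

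Write $C(A)$ for the Cartan matrix of an algebra $A$. For a field $K$, put
$$\delta_K(M)=\frac{\det C(KM)}{\prod_i\det C(KG_i)}.$$
In characteristic $p$ the denominator is a power of $p$, by a theorem of Brauer. Steinberg [S1, Question 3.7] asked which conditions on $M$ guarantee
$$C(\mathbb CM)\text{ nonsingular}\ \Longrightarrow\ C(KM)\text{ nonsingular for all $K$ of characteristic }p.\tag{$*$}$$

### Previous results

- If $M$ is regular, then $\delta_K(M)=1$ for every field $K$ [S1, Theorem 6.2].
- If all left stabilizers are $p'$-monoids, then $(*)$ holds [S1, Corollary 6.5].
- Eisele [E] showed that $(*)$ can fail, by an example with $p=3$. He asked for a theorem generalizing both positive results.

In response to Eisele's example, Steinberg conjectured that $(*)$ holds whenever the maximal subgroup of the minimal ideal of each left stabilizer is a $p'$-group [S1, Conjecture 6.7]. In particular he conjectured $(*)$ for all $p$ when these groups are trivial [S1, Conjecture 6.8]. I know of no later progress on these questions.

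### New results

For a monoid $T$, let $\Delta(T)$ be the poset of right ideals $fT$, where $f\ne1$ is idempotent, ordered by inclusion. Units of $T$ act on $\Delta(T)$ by left multiplication, and automorphisms of $T$ also act on it. Superscripts denote fixed subposets. We write $\chi$ for the Euler characteristic of the order complex. Thus $\chi(\emptyset)=0$, and $\chi=1$ for a poset with a least or greatest element.

**Definition.** A monoid $S$ is *$p$-admissible* if
$$\chi\big(\Delta(T)^{u,\beta}\big)=1$$
whenever $T$ is a corner of $S$, $u$ is a nonidentity unit of $T$ of $p$-power order, and $\beta$ is an automorphism of $T$ of order prime to $p$ with $\beta(u)=u$.

**Theorem A.** *Suppose that every left stabilizer of $M$ is $p$-admissible, and let $K$ be any field of characteristic $p$. Then $\delta_K(M)$ is an integer dividing $\det C(\mathbb CM)$, and*
$$\operatorname{nullity}C(KM)\le\operatorname{nullity}C(\mathbb CM).$$
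*In particular, $(*)$ holds.*

The divisibility and the nullity bound go beyond [S1] even for $p'$-stabilizers.

A monoid is *left Fountain* if and only if each left stabilizer has a unique minimal right ideal. Regular monoids and block groups, such as monoids with commuting idempotents, are examples [MS, §3]. A monoid is *left abundant* if for each $m$ there is an idempotent $m^+$ such that $am=bm\iff am^+=bm^+$ for all $a,b$. Regular monoids are left abundant.

**Corollary B.**

1. *Theorem A applies if each left stabilizer either is a $p'$-monoid, or has a unique minimal right ideal and a minimal ideal whose maximal subgroup is a $p'$-group. The alternative may vary from element to element. In particular, Steinberg's conjectures hold for left Fountain monoids.*
2. *If $M$ is left abundant, then $\delta_K(M)=1$ for every field $K$.*

This contains both of Steinberg's theorems. His conjectures, however, fail even when the hypothesis is imposed on both sides.

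**Theorem C.** *For every prime $p$ there is a monoid $M$ of order $3p+7$ with the following properties. The minimal ideal of every left and every right stabilizer has trivial subgroups, $\det C(\mathbb CM)=1-p$, and $\det C(KM)=0$ for every field $K$ of characteristic $p$.*

In fact every failure of admissibility produces a counterexample to $(*)$.

**Theorem D.** *Suppose that $M_0$ has a left stabilizer that is not $p$-admissible. Then there is a monoid $M$ for which $(*)$ fails, such that each left stabilizer of $M$ either has a zero or is isomorphic to a corner of a left stabilizer of $M_0$.*

Let $\mathcal C$ be any class of monoids that is closed under isomorphisms and corners and contains all monoids with zero. The classes in Steinberg's conjectures are of this kind, and so is the class of $p$-admissible monoids. Theorems A and D give:

> *$(*)$ holds for all monoids with left stabilizers in $\mathcal C$ if and only if all these monoids satisfy the hypothesis of Theorem A.*

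This is the sense in which Theorem A is optimal. An individual monoid may satisfy $(*)$ for other reasons. All results have right-handed versions, obtained by passing to $M^{\rm op}$.

**Sources of ideas.** Computing Cartan matrices by counting fixed points is due to Thiéry [T]. Posets of principal right ideals were used in monoid representation theory in [MSS, S3]. For a regular monoid acting on one point, Lemma 2 below is a character version of a resolution in [S3]. The use of projective characters follows Brauer and [S1]. Our constructions build on the square-zero extensions of [E] and [S1, Proposition 3.8].

## 2. Preliminaries

We use basic facts on Green's relations [S2, Chapter 1]. Write $L_e,R_e,G_e$ for the $\mathscr L$-class, $\mathscr R$-class and maximal subgroup of an idempotent $e$. Write $e_i\le e_j$ if $Me_iM\subseteq Me_jM$.

Let $\mathcal K(M)$ be the disjoint union of the sets of conjugacy classes of the $G_i$. We identify classes with representatives. An element of a subgroup is *$p$-regular* if its order is prime to $p$, and *$p$-singular* otherwise. As usual, $K_0$ and $G_0$ denote the Grothendieck groups of finitely generated projective modules and of all finitely generated modules.

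Fix a complete $p$-modular system $(F,\mathcal O,k)$ with $k$ finite and with $F$ containing the $|G_i|$-th roots of unity for all $i$. Both $F$ and $k$ split $M$ and the $G_i$ [S1, Theorem 3.3], and $C(FM)=C(\mathbb CM)$. We use the following known facts.

**(P1)** [S2, Chapters 4 and 5]. Over any field $K$, the simple $KM$-modules $S(i,V)$ are indexed by $i$ and the simple $KG_i$-modules $V$. We have $e_iS(i,V)\cong V$ and $\operatorname{End}S(i,V)\cong\operatorname{End}V$. Also $e_jS(i,V)=0$ unless $e_i\le e_j$.

The group $G_i$ acts freely on the right of $L_{e_i}$, so $\operatorname{Ind}_i=KL_{e_i}\otimes_{KG_i}-$ is exact. The module $\operatorname{Ind}_iV$ has $S(i,V)$ as a composition factor once, and its other factors $S(j,V')$ have $e_j>e_i$. Hence
$$\operatorname{Ind}_K:\bigoplus_iG_0(KG_i)\to G_0(KM)$$
is unitriangular.

**(P2)** [Se, Chapters 14–16]. For a finite group $G$, lifting projectives gives a split injection $\iota:K_0(kG)\to K_0(FG)=G_0(FG)$. Its image consists of the virtual characters vanishing on $p$-singular elements. If $d$ is the decomposition map, then $d\iota$ is the Cartan map. For a finite extension $K'/K$ of fields of characteristic $p$, the map $K_0(KG)\to K_0(K'G)$ is a split injection.

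**(P3)** [S1, §2, Theorems 3.6 and 5.5, Proposition 5.7]. The irreducible characters $\psi_a$ of $FM$ form a basis of the functions on $\mathcal K(M)$. The irreducible Brauer characters $\varphi_b$ form a basis of the functions on its $p$-regular classes. Reduction of lattices defines $d:G_0(FM)\to G_0(kM)$. Its decomposition matrix $D$ satisfies $\psi_a=\sum_bD_{ab}\varphi_b$ on $p$-regular classes, and $C(kM)=D^{\mathsf T}C(FM)D$.

Put
$$B_M(s,t)=\#\{m\in M:smt=m\}.$$

**Lemma 1.** *$C(\mathbb CM)$ is nonsingular if and only if the matrix $(B_M(s,t))_{s,t\in\mathcal K(M)}$ is nonsingular. Also, $C(kM)$ is nonsingular if and only if the submatrix with $s,t$ both $p$-regular is nonsingular.*

*Proof.* The multiplicity of $S_a\otimes S_b^*$ in the bimodule $FM$ is $C(FM)_{ab}$, where $S_a$ affords $\psi_a$. Taking the trace of $m\mapsto smt$ gives Thiéry's formula
$$B_M(s,t)=\sum_{a,b}C(FM)_{ab}\,\psi_a(s)\psi_b(t).$$
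For $p$-regular $s,t$ this equals $\sum_{a,b} C(kM)_{ab}\,\varphi_a(s)\varphi_b(t)$. Both character tables are invertible by (P3). ∎

## 3. Character formulas

Let $\mathcal I$ be the poset of right ideals of $M$ generated by an idempotent, or equivalently by a regular element. Choose a transversal $\mathcal T_i$ for $L_{e_i}/G_i$. The ideals $\ell M$, for $\ell\in\bigcup_i\mathcal T_i$, list each member of $\mathcal I$ exactly once. For $\ell\in\mathcal T_i$, stability shows that $s\ell M=\ell M$ if and only if $s\ell=\ell g$ for some $g\in G_i$, and this $g$ is unique. On characters, and by linearity on class functions,
$$(\operatorname{Ind}_i\varphi)(s)=\sum_{\substack{\ell\in\mathcal T_i,\ g\in G_i\\ s\ell=\ell g}}\varphi(g).\tag{1}$$
By (P1) and (P3), an expression $\sum_i\operatorname{Ind}_i\varphi_i$ determines the class functions $\varphi_i$.

Let $X$ be a finite left $M$-set. For $x\in X$ and an idempotent $e$, put
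$$P_e(x)=\{I\in\mathcal I: I\subsetneq eM,\ x\in IX\}.$$
For $g\in G_e$, let $P_e(x)^g$ consist of those members with $gI=I$.

**Lemma 2.** *Let $\tau:X\to X$ be $M$-equivariant. For $g\in G_i$ define*
$$\lambda_i(g)=\sum_{x\in X:\ g\tau x=x}\big(1-\chi(P_{e_i}(x)^g)\big).$$
*Then $\lambda_i$ is a class function, and for all $s\in M$,*
$$\#\{x\in X:s\tau x=x\}=\sum_i(\operatorname{Ind}_i\lambda_i)(s).$$

*Proof.* Suppose $s\tau x=x$, and let $s^\omega$ be the idempotent power of $s$. Since $x=s^n\tau^nx$ for all $n$, we have $x\in s^\omega X$. Hence the poset
$$P(s,x)=\{I\in\mathcal I:sI=I,\ x\in IX\}$$
has greatest element $s^\omega M$. Counting its chains according to their top element gives
$$1=\chi(P(s,x))=\sum_{I\in P(s,x)}\big(1-\chi(P(s,x)_{<I})\big).$$
Summing over $x$, the number of fixed points is $\sum_{I\in\mathcal I,\,sI=I}w(I)$, where
$$w(I)=\sum_{x\in IX:\ s\tau x=x}\big(1-\chi(P(s,x)_{<I})\big).$$

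Write $I=\ell M$ with $\ell\in L_{e_i}$, and let $s\ell=\ell g$ with $g\in G_i$. Choose $\ell'$ with $\ell'\ell=e_i$. Left multiplication by $\ell$ gives bijections $e_iM\to I$ and $e_iX\to IX$, with inverses given by $\ell'$. Each element of $e_iM$ is $\mathscr L$-equivalent to its image, so regularity is preserved in both directions. We therefore get an isomorphism between the parts of $\mathcal I$ below $e_iM$ and below $I$.

These bijections commute with $\tau$, respect the relation $x\in I'X$, and carry the action of $g$ to that of $s$. Thus $w(I)=\lambda_i(g)$. Taking $s,\ell\in G_i$ shows that $\lambda_i$ is a class function. The formula now follows from (1). ∎

Taking $X=M$ and $\tau(m)=mt$ gives
$$B_M(\cdot,t)=\sum_i\operatorname{Ind}_iE_i(\cdot,t),\qquad E_i(g,t)=\sum_{m:\ gmt=m}\big(1-\chi(P_{e_i}(m)^g)\big).\tag{2}$$
Here $P_e(m)=\{I\in\mathcal I:m\in I\subsetneq eM\}$.

We record two elementary observations.

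**(O1)** If $smt=m$, then $smM=mM$. Indeed, $mM\subseteq smM$ and $|smM|\le|mM|$.

**(O2)** For idempotents $f,f'$, the inclusion $fM\subseteq f'M$ means $f'f=f$, a condition independent of the ambient monoid. If $e,f$ are idempotents and $fM\subseteq eM$, then $fe$ is an idempotent of $eMe$ with $feM=fM$.

**Lemma 3.** *Suppose all left stabilizers of $M$ are $p$-admissible. If $g\in G_i$ is $p$-singular and $t\in G_j$ is $p$-regular, then $E_i(g,t)=0$.*

*Proof.* We show that each summand vanishes. Put $e=e_i$ and suppose $gmt=m$. Then $em=m$, so
$$T=\{a\in eMe:am=m\}$$
is a corner of $\operatorname{Stab}_M(m)$. By (O2), $fT\mapsto fM$ is an isomorphism $\Delta(T)\to P_e(m)$.

By (O1), $g$ permutes $mM$. Since $T$ is the pointwise stabilizer of $mM$ in $eMe$, conjugation by $g$ preserves $T$. Write $g=uw$, where $u\ne e$ is the $p$-part of $g$ and $w$ is its $p'$-part. Both are powers of $g$.

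Let $n$ be the order of $t$. From $g^{-1}m=mt$ we get $g^{-n}m=mt^n=me_j=m$. As $p\nmid n$, the element $u$ is a power of $g^{-n}$. Hence $u$ is a unit of $T$. Conjugation by $w$ is an automorphism $\beta$ of $T$, of order prime to $p$, that fixes $u$.

For an idempotent $f\in T$ we have $ufM=(ufu^{-1})M$, $ufT=(ufu^{-1})T$ and $wfM=\beta(f)M$. A member of $P_e(m)$ is fixed by $g$ exactly when it is fixed by both $u$ and $w$. Hence $P_e(m)^g\cong\Delta(T)^{u,\beta}$, which has Euler characteristic $1$. ∎

The next lemma is needed only for Theorem D. Let $B^{\rm reg}(s,t)$ be the number of regular $m\in M$ with $smt=m$, and let $\mathbf 1$ be the all-ones column.

**Lemma 4.** *For every monoid $M$, the matrix $(B^{\rm reg}(s,t))_{s,t\in\mathcal K(M)}$ is invertible. The vector $y=(B^{\rm reg})^{-1}\mathbf 1$ satisfies*
$$|C_G(g)|\,y(g^{-1})=1-\chi(\Delta(M)^g)$$
*for every $g$ in the group of units $G$.*

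*Proof.* Group the regular solutions of $smt=m$ by the ideal $mM\in\mathcal I$, which is fixed by $s$ by (O1). The bijections in the proof of Lemma 2 give
$$B^{\rm reg}(\cdot,t)=\sum_i\operatorname{Ind}_i\rho_i(\cdot,t),\qquad \rho_i(g,t)=\#\{a\in R_{e_i}:gat=a\}.$$
For $t\in G_j$, we have $\rho_i(g,t)=0$ unless $e_i\le e_j$. If $i=j$, every solution $a$ lies in $G_i$. In that case $\rho_i(g,t)$ is $|C_{G_i}(g)|$ if $t$ is conjugate to $g^{-1}$, and $0$ otherwise.

Thus for any vector $y$ we have $B^{\rm reg}y=\sum_i\operatorname{Ind}_i\varphi_i$, where
$$\varphi_i(g)=|C_{G_i}(g)|\,y(g^{-1})+\big(\text{a combination of the }y(t)\text{ with }t\in G_j,\ e_j>e_i\big).$$
This triangularity proves invertibility. For $e_i=1$ the second term is absent. If $B^{\rm reg}y=\mathbf 1$, then Lemma 2 for a one-point set gives $\varphi_i(g)=1-\chi(\Delta(M)^g)$ for this $i$. ∎

## 4. The positive results

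### Proof of Theorem A

**Step 1: an operator with determinant $\delta_K(M)$.** For any field $K$, put $\Lambda_K=\bigoplus_iK_0(KG_i)$ and define
$$\Pi_K:\Lambda_K\to K_0(KM),\qquad [P]\mapsto[KMe_i\otimes_{KG_i}P].$$
We have $\operatorname{Hom}_{KM}(KMe_i\otimes_{KG_i} P,S)\cong\operatorname{Hom}_{KG_i}(P,e_iS)$. Suppose $P$ is the projective cover of a simple module $V$. By (P1), $\Pi_K[P]$ contains the projective cover of $S(i,V)$ once, and otherwise only covers of modules $S(j,V')$ with $e_j<e_i$. So $\Pi_K$ is unitriangular.

Let $c_K$ be the Cartan map of $KM$, and let $\gamma_K$ be the direct sum of the Cartan maps of the $KG_i$. Define an endomorphism of $\mathbb Q\otimes\Lambda_K$ by
$$\Theta_K=\gamma_K^{-1}\operatorname{Ind}_K^{-1}c_K\,\Pi_K.$$
Then $\det\Theta_K=\delta_K(M)$, and $\Theta_K$ has the same nullity as $C(KM)$. All four maps commute with extension of the field, so $\Theta_K$ does too.

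Since $\gamma_F$ is the identity, $\Theta_F$ preserves the lattice $\Lambda_F$, and $\det\Theta_F=\det C(\mathbb CM)$.

**Step 2: $\Theta_F$ preserves $\iota\Lambda_k$.** If an $FG_j$-module $P$ has character $\Phi$, then $FMe_j\otimes_{FG_j}P$ has character
$$s\mapsto\frac1{|G_j|}\sum_{t\in G_j}B_M(s,t^{-1})\Phi(t).$$
By (2), the $i$-th component of $\Theta_F\Phi$ is therefore
$$g\mapsto\frac1{|G_j|}\sum_{t\in G_j}E_i(g,t^{-1})\Phi(t).\tag{3}$$
If $\Phi$ vanishes on $p$-singular elements, then so does (3), by Lemma 3. By Step 1, (3) is a virtual character. So (P2) gives $\Theta_F\iota\Lambda_k\subseteq\iota\Lambda_k$.

**Step 3: the restriction is $\Theta_k$.** If $\widetilde P$ is a projective $\mathcal OG_j$-lattice, then $\mathcal OMe_j\otimes_{\mathcal OG_j}\widetilde P$ is a projective $\mathcal OM$-lattice. Extending scalars to $F$ and to $k$ shows that
$$d\,c_F\Pi_F\,\iota=c_k\Pi_k.$$
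Also $d\operatorname{Ind}_F=\operatorname{Ind}_kd$, because $\mathcal OL_{e_i}$ is free over $\mathcal OG_i$.

Given $a\in\Lambda_k$, write $\Theta_F\iota a=\iota a'$ by Step 2. This says $c_F\Pi_F\iota a=\operatorname{Ind}_F\iota a'$. Applying $d$ gives $c_k\Pi_ka=\operatorname{Ind}_k\gamma_ka'$, so $a'=\Theta_ka$. Thus $\Theta_F\iota=\iota\Theta_k$.

**Step 4: conclusion.** Let $K$ be any field of characteristic $p$, and let $K'$ be a compositum of $K$ and $k$. The map $\Lambda_k\to\Lambda_{K'}$ is an isomorphism because $k$ splits the $G_i$. By (P2), the composite
$$\Lambda_K\to\Lambda_{K'}\cong\Lambda_k\xrightarrow{\ \iota\ }\Lambda_F$$
is a split injection. Over $\mathbb Q$ it intertwines $\Theta_K$ with $\Theta_F$.

Extend the image of a basis of $\Lambda_K$ to a basis of $\Lambda_F$. In this basis $\Theta_F$ is a block triangular integer matrix with $\Theta_K$ as one diagonal block. Hence $\det\Theta_K$ is an integer dividing $\det\Theta_F$. Moreover $\ker\Theta_K$ embeds in $\ker\Theta_F$. ∎

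### Proof of Corollary B

(1) A $p'$-monoid is vacuously $p$-admissible. Suppose instead that $S$ has a unique minimal right ideal, and that the maximal subgroup of its minimal ideal is a $p'$-group. This right ideal has the form $f_0S$ with $f_0$ idempotent, and it lies in every nonempty right ideal.

If a corner $T=eSe$ has a nonidentity unit $u$ of $p$-power order, then $e$ is not in the minimal ideal, so $f_0S\subsetneq eS$. By (O2), $\Delta(T)$ has a least element. It is fixed by $u$ and by every automorphism $\beta$, so $\chi(\Delta(T)^{u,\beta})=1$. Thus $S$ is $p$-admissible. In particular, every monoid with zero is $p$-admissible.

(2) Let $M$ be left abundant. Then $m^+\in\operatorname{Stab}_M(m)$, and $am^+=m^+$ for all $a$ in this stabilizer. So the minimal ideal of the stabilizer is a right zero semigroup, and (1) applies for every prime. By the proof of Theorem A, or by field extension in characteristic zero, each $\Theta_K$ is a restriction of the operator $\Theta_F$ over a splitting field of characteristic zero. It suffices to show that $\Theta_F$ is unipotent.

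For an idempotent $f$ we have $fm=m\iff fm^+=m^+$. Hence $m^+M$ is the least member of $\mathcal I$ containing $m$. If $gmt=m$ with $g\in G_i$, then $g$ permutes $P_{e_i}(m)$ by (O1). This poset is empty if $m^+M=e_iM$. Otherwise it has a least element, which $g$ fixes. Therefore
$$E_i(g,t)=\#\{m:gmt=m,\ m^+M=e_iM\}.$$
For $t\in G_j$, any $m$ counted here satisfies
$$|Me_i|=|Mm^+|=|Mm|\le|Me_j|.$$
If equality holds, then $Mm=Me_j$. Then $m$ is regular, so $mM=m^+M=e_iM$. This forces $i=j$ and $m\in G_i$.

Ordering the indices by $|Me_i|$ thus makes $\Theta_F$ block triangular. On a diagonal block we have $E_i(g,t^{-1})=\#\{m\in G_i:m^{-1}gm=t\}$, so (3) equals $\Phi(g)$. The diagonal blocks are therefore identities. ∎

**Example.** Theorem A covers more than Corollary B. Let $C_p$ act on $p+1$ points with exactly one fixed point, and let $S$ consist of $C_p$ and the constant maps. Then $\Delta(S)$ is the antichain on these points, and all proper corners of $S$ are trivial. So $S$ is $p$-admissible, although it satisfies neither alternative in Corollary B(1).

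Adjoin a zero $z$ and an element $x$ with $Sx=xS=\{x\}$ and $x^2=z$. Then $S$ is the left stabilizer of $x$. All other elements are regular, so their stabilizers are admissible as in the proof of (2). Theorem A therefore applies to this monoid.

## 5. Proof of Theorem C

We use the following construction here and in §6. Let $N'$ be a monoid with zero $z$, and let $X$ be a disjoint set. Suppose $N'$ has commuting left and right actions on $X\cup\{z\}$ that fix the point $z$, and that the element $z$ sends everything to $z$. Then $N'\cup X$ becomes a monoid on setting $xx'=z$ for $x,x'\in X$.

Given a monoid homomorphism $\theta:N'\to\{0,1\}$ with $\theta(z)=0$, we say that $N'$ *acts via* $\theta$ if elements with $\theta=1$ act as the identity and the others send everything to $z$. Such an action commutes with any action on the other side that fixes $z$. An element has *type* $(\theta,\theta')$ if $N'$ acts on it via $\theta$ on the left and via $\theta'$ on the right.

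Let $W=\{1,2\}^2$ be the rectangular band, with $(a,b)(c,d)=(a,d)$. Let $N=C_p\cup W$, where $C_p$ acts trivially on both sides of $W$. Let $N'=N\cup\{\varepsilon,z\}$, where $z$ is a zero, $\varepsilon^2=\varepsilon$, and $a\varepsilon=\varepsilon a=\varepsilon$ for $a\in N$. The indicator functions $\theta_0$ of $N$ and $\theta_1$ of $N\cup\{\varepsilon\}$ are homomorphisms. Form $M=N'\cup X$, where $X$ consists of

- one element of type $(\theta_0,\theta_1)$;
- $p$ elements of type $(\theta_1,\theta_0)$;
- $p$ elements of type $(\theta_1,\theta_1)$.

Then $|M|=3p+7$.

Units have trivial stabilizers. Each nonunit is fixed on either side by some element of $W$, so the minimal ideals of its stabilizers consist of nonunits. Every subgroup consisting of nonunits is trivial. This proves the assertion about stabilizers.

Let $K$ be $\mathbb C$ or a field of characteristic $p$. By (P1), the simple $KM$-modules are one-dimensional. They are the characters of $C_p$ over $K$ and $\theta_0,\theta_1$, all extended by zero, together with the trivial module. Let $\sigma$ be the one coming from the trivial character of $C_p$.

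The Cartan matrix records the composition factors of the bimodule $KM$, which we filter by ideals of $M$. The layers contribute as follows.

- The layer $KC_p$ contributes $C(KC_p)$.
- The layer $KW$ is the tensor product of a two-dimensional left module and a two-dimensional right module, each with composition factors $\sigma,\theta_0$.
- The element $\varepsilon$ contributes $(\theta_1,\theta_1)$, and each element of $X$ contributes its type.
- The element $z$ contributes the trivial bimodule.

So $C(KM)$ is the direct sum of an identity matrix and the following matrix, indexed by $\sigma,\theta_0,\theta_1$:
$$\begin{pmatrix}c+1&1&0\\1&1&1\\0&p&p+1\end{pmatrix},\qquad c=\begin{cases}1,&K=\mathbb C,\\ p,&\operatorname{char}K=p.\end{cases}$$
Its determinant is $c-p$. ∎

The element of type $(\theta_0,\theta_1)$ has left stabilizer $N$. The poset $\Delta(N)$ consists of two incomparable points fixed by $C_p$, so its Euler characteristic is $2$ and admissibility fails.

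## 6. Proof of Theorem D

Choose a corner $T=e\operatorname{Stab}_{M_0}(m)e$, and $u,\beta$ as in the Definition, with $\chi(\Delta(T)^{u,\beta})\ne1$. For $a\in T$, the equation $am=m$ gives $\operatorname{Stab}_{M_0}(a)\subseteq\operatorname{Stab}_{M_0}(m)$. Hence
$$\operatorname{Stab}_T(a)=e\operatorname{Stab}_{M_0}(a)e.$$
It therefore suffices to build a counterexample in which each left stabilizer has a zero, or is isomorphic to $T$ or to some $\operatorname{Stab}_T(a)$.

Put $H=\langle\beta\rangle$ and $N=T\rtimes H$. Let $\pi:N\to H$ be the projection, which we call the *degree*, and identify $T$ with $\pi^{-1}(1)$. Then $\operatorname{Stab}_N(a,h)=\operatorname{Stab}_T(a)$.

The unit $g=(u,\beta)$ is $p$-singular, with $p$-part $(u,1)$ and $p'$-part $(1,\beta)$. All idempotents of $N$ lie in $T$, so $\Delta(N)^g\cong\Delta(T)^{u,\beta}$.

Let $\mathcal K=\mathcal K(N)$, and let $\mathcal K_h$ be the set of classes of degree $h$. Each $\mathcal K_h$ is nonempty, and inversion gives $|\mathcal K_h|=|\mathcal K_{h^{-1}}|$. Let $B^{\rm reg}$ and $y$ be as in Lemma 4, for the monoid $N$. Then
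$$y(g^{-1})\ne0.\tag{4}$$

Both $B_N(s,t)$ and $B^{\rm reg}(s,t)$ vanish unless $\pi(s)\pi(t)=1$. Let $B_{N,h}$ and $B^{\rm reg}_h$ be their blocks with rows $\mathcal K_h$ and columns $\mathcal K_{h^{-1}}$. Each $B_h^{\rm reg}$ is invertible and sends $y|_{\mathcal K_{h^{-1}}}$ to $\mathbf 1$. In particular, $y$ does not vanish identically on any $\mathcal K_h$.

### Step 1: choosing two right actions

Let $\nu$ be the least common multiple of the orders of the maximal subgroups of $N$. For positive $j$ prime to $\nu$, the maps $t\mapsto t^j$ permute $\mathcal K$. Call their orbits *rational classes*.

If a self-map $\phi$ of a finite set satisfies $\phi^{a+\nu}=\phi^a$ for some $a$, then $\phi$ and $\phi^j$ have the same fixed points. Hence $B^{\rm reg}(s^j,t^j)=B^{\rm reg}(s,t)$, and $y$ is constant on rational classes. For the same reason, the character of a right action of $N$ by partial maps on a finite set, which counts fixed points, is constant on rational classes.

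These characters span the space of all $\mathbb Q$-valued functions on $\mathcal K$ that are constant on rational classes. To see this, let $f$ be an idempotent of $N$, let $U\le G_f$, and consider the partial right $N$-set $U\backslash R_f$. Its character vanishes on $G_{f'}$ unless $NfN\subseteq Nf'N$. On $G_f$ it is the permutation character of $U\backslash G_f$. By Artin's theorem [Se, §13.1], the permutation characters of a finite group span its $\mathbb Q$-valued functions constant on rational classes. The claim follows by triangularity.

Let $\mathcal V$ be the space of functions $v:\mathcal K\to\mathbb Q$ that are constant on rational classes and vanish on every $p$-regular class whose degree generates $H$. We claim that for each $h\in H$ the functional
$$\alpha_h(v)=\sum_{t\in\mathcal K_h}v(t)y(t)$$
is nonzero on $\mathcal V$.

Choose $t\in\mathcal K_h$ with $y(t)\ne0$. If $h$ generates $H$, then by (4) we can take $t=g^{-j}$ for a suitable $j$ prime to $\nu$, so that $t$ is $p$-singular. If $h$ does not generate $H$, then neither does the degree of any member of the rational class of $t$. In both cases the indicator function of this rational class lies in $\mathcal V$. Its image under $\alpha_h$ is a positive multiple of $y(t)$, which proves the claim.

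Since $\mathbb Q$ is infinite, some $v\in\mathcal V$ has $\alpha_h(v)\ne0$ for all $h$. After scaling, we may write $v=v_1-v_2$, where $v_i$ is the character of a finite partial right $N$-set $Y_i$.

### Step 2: the monoid

Let $N'=N\cup\{\varepsilon_1,\varepsilon_2,z\}$. Here $z$ is a new zero, the $\varepsilon_i$ are idempotents with $\varepsilon_1\varepsilon_2=\varepsilon_2\varepsilon_1=z$, and $N$ fixes each $\varepsilon_i$ on both sides. Let $\theta_0$ be the indicator function of $N$, and for $i=1,2$ let $\theta_i$ be that of $N\cup\{\varepsilon_i\}$. Extend partial actions of $N$ to $N'$ by treating undefined products as $z$ and letting $\varepsilon_1,\varepsilon_2,z$ send everything to $z$.

For a positive integer $q$, form $M'=N'\cup X$ as in §5, where $X$ is the disjoint union of

- $q$ copies of each regular $\mathscr J$-class of $N$, with $N$ acting on both sides by multiplication when the product stays in the class;
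- an element $x_0$ of type $(\theta_0,\theta_1)$;
- elements $x_{12}$ and $x_{21}$ of types $(\theta_1,\theta_2)$ and $(\theta_2,\theta_1)$;
- the sets $Y_i$ for $i=1,2$, with their given right actions and with left action via $\theta_i$.

The set $Q=M'\setminus N$ is an ideal of $M'$. Define the submonoid
$$M=\{(\pi(a),a):a\in N\}\cup(H\times Q)\ \le\ H\times M'.$$
We identify its first part with $N$ and call the first coordinate the degree.

Left stabilizers in $M$ consist of elements of degree $1$, and these elements form a copy of $T\cup Q$. The stabilizers are as follows.

| Second coordinate of the element | Left stabilizer |
|---|---|
| in $N$, or in a copy of a regular $\mathscr J$-class | some $\operatorname{Stab}_T(a)$ |
| $x_0$ | $T$ |
| $\varepsilon_i$, $x_{ij}$, or in $Y_i$ | $T\cup\{\varepsilon_i\}$, with zero $\varepsilon_i$ |
| $z$ | $T\cup Q$, with zero $z$ |

So $M$ has the required stabilizers.

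### Step 3: the Cartan matrices

The regular $\mathscr J$-classes of $M$ are those of $N$ and the abelian $p'$-groups $H\times\{\varepsilon_1\}$, $H\times\{\varepsilon_2\}$ and $H\times\{z\}$. So the classes of degree $h$ in $\mathcal K(M)$ are those of $\mathcal K_h$, together with three $p$-regular classes $(h,\varepsilon_1),(h,\varepsilon_2),(h,z)$.

Again $B_M(s,t)=0$ unless $s$ and $t$ have inverse degrees. When they do, counting fixed points in each part of $M$ gives
$$B_M=B_N+|H|\Big(qB^{\rm reg}+\theta_0\otimes\theta_1+\theta_1\otimes v_1+\theta_2\otimes v_2+\sum_{i,j=1}^2\theta_i\otimes\theta_j+1\otimes1\Big).$$
The functions on the right are evaluated on second coordinates, and functions on $N$ are extended by zero. The double sum comes from $\varepsilon_1,\varepsilon_2,x_{12},x_{21}$, and the last term comes from $z$.

The indicator functions of the members of $\mathcal K_h$, followed by $\theta_1,\theta_2,1$, form a basis of the functions on the classes of $M$ of degree $h$. In these bases, the block of $|H|^{-1}B_M$ in degrees $(h,h^{-1})$ is
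$$Z_h=\begin{pmatrix}A_h&\mathbf 1&0&0\\ v_1&1&1&0\\ v_2&1&1&0\\0&0&0&1\end{pmatrix},\qquad A_h=|H|^{-1}B_{N,h}+qB^{\rm reg}_h,$$
where $v_1,v_2$ are restricted to $\mathcal K_{h^{-1}}$ and written as rows. The same description holds for the $p$-regular submatrix of $B_M$, after deleting the rows and columns indexed by $p$-singular classes.

Subtracting the row containing $v_2$ from the row containing $v_1$ gives
$$\det Z_h=\det\begin{pmatrix}A_h&\mathbf 1\\ v&0\end{pmatrix}=-v\operatorname{adj}(A_h)\,\mathbf 1.$$
This is a polynomial in $q$. Its coefficient of $q^{|\mathcal K_h|-1}$ is
$$-v\operatorname{adj}(B_h^{\rm reg})\,\mathbf 1=-\det(B^{\rm reg}_h)\,\alpha_{h^{-1}}(v)\ne0.$$
For large $q$, every $Z_h$ is therefore nonsingular. By Lemma 1, $C(\mathbb CM)$ is then nonsingular.

Finally, let $h$ generate $H$. Since $v\in\mathcal V$, the functions $v_1$ and $v_2$ agree on the $p$-regular classes in $\mathcal K_{h^{-1}}$. The $p$-regular part of $Z_h$ thus has two equal rows. By Lemma 1, $C(kM)$ is singular for a splitting field $k$ of characteristic $p$. So $(*)$ fails for $M$. ∎

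## References

[E] F. Eisele, *A counterexample to a conjecture on Cartan determinants of monoid algebras*, arXiv:2306.14002.

[MS] S. Margolis and B. Steinberg, *Projective indecomposable modules and quivers for monoid algebras*, arXiv:1706.05425.

[MSS] S. Margolis, F. Saliola and B. Steinberg, *Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry*, Mem. Amer. Math. Soc. 274 (2021), no. 1345.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Graduate Texts in Mathematics 42, Springer, 1977.

[S1] B. Steinberg, *The modular representation theory of monoids*, arXiv:2305.08251, version dated July 10, 2023.

[S2] B. Steinberg, *Representation Theory of Finite Monoids*, Universitext, Springer, 2016.

[S3] B. Steinberg, *Topology and monoid representations I: Foundations*, arXiv:2306.16379.

[T] N. M. Thiéry, *Cartan invariant matrices for finite monoids*, FPSAC 2012, DMTCS Proc. AR (2012), 887–898.
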